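\documentclass[oneside,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm,enumerate}
\usepackage{thmtools,thm-restate}
\usepackage[margin=1in]{geometry}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\K}{\mathcal{K}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\norm}[1]{\left\|#1\right\|}
\newcommand{\inner}[1]{\left\langle#1\right\rangle}
\newcommand{\Cout}{C^{\mathrm{out}}}
\newcommand{\Cin}{C^{\mathrm{in}}}
\newcommand{\Csp}{C^{\mathrm{sp}}}
\DeclareMathOperator{\im}{Im}

\begin{document}
\title[Sharp Bilinear Strichartz Estimates and Domination by Free Waves]{Sharp Bilinear Strichartz Estimates and Domination by Free Waves for Schr\"odinger Operators with Potentials}
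\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $d\ge3$ and $V\in L^{d/2,\infty}(\R^d)$, and suppose that the flow of $-\Delta+V$ obeys a weak-type endpoint Strichartz estimate. We show that each Littlewood--Paley piece of a solution is bounded pointwise by a square function of free waves. It follows that the best constant in the bilinear $L^p_tL^q_x$ estimate is comparable to the free one, for all $0<p,q\le\infty$ and all frequencies. This removes the loss at $p=2$ in a theorem of Wilson and Yu and extends it to $p<2$. We also treat frequency-localized data, and find the exact order of the bilinear $L^2$ constant for every inverse-square potential allowed by Hardy's inequality.
\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

\subsection{History and Motivation}
Throughout, $d\ge3$ and $P_N$ is the Littlewood--Paley projection to frequency $N\in2^{\mathbb Z}$. For $0<p,q\le\infty$, let
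\[
C_{p,q}(N,L)=\sup_{\|f\|_2,\|g\|_2\le1}\norm{e^{it\Delta}P_Nf\;e^{it\Delta}P_Lg}_{L^p_tL^q_x(\R\times\R^d)}\in(0,\infty].
\]
Waves of different frequencies travel at different speeds and meet only briefly. The basic expression of this fact, which goes back to Bourgain \cite{Bou}, is
\begin{equation}\label{eq Bourgain}
C_{2,2}(N,L)\sim L^{\frac{d-1}2}N^{-\frac12},\qquad L\le N.
\end{equation}
Exponents below $2$ belong to bilinear restriction theory. Following Tao \cite{Tao03}, Candy \cite{Can19} proved that for $L\ll N$,
\begin{equation}\label{eq Candy}
C_{p,q}(N,L)\lesssim L^{d+1-\frac{d+1}q-\frac2p}N^{\frac1q-1},\qquad 1\le p,q\le2,\quad \tfrac2p+\tfrac{d+1}q<d+1.
\end{equation}

For $H_V=-\Delta+V$, the usual way to transfer a free estimate is that of Rodnianski and Schlag \cite{RS}. Kato smoothing places $Vu$ in a space of the form $L^2_tX$, and the Christ--Kiselev lemma \cite{CK} handles the Duhamel integral. The second step requires $p>2$, so it reaches neither \eqref{eq Bourgain} nor \eqref{eq Candy}. The estimates in quadratic variation spaces of \cite{CH,Can19} are a substitute in part of the range of \eqref{eq Candy}, but they lose a small power of $N/L$ at $p=q=2$.

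Camps \cite{Cam} proved bilinear $L^2$ estimates for smooth short-range potentials. Deng, Song, and Zhang \cite{DSZ} obtained the bound \eqref{eq Bourgain} for spectrally localized solutions when $d=3$ and $V=a|x|^{-2}$ with $a\ge0$. The work closest to ours is that of Wilson and Yu \cite{WY}. They consider \emph{$(\kappa,\delta)$ potentials}, that is, real $V\in C^1(\R^d\setminus\{0\})$ such that, for some $\kappa,\delta>0$,
\[
|x|^2|V|\le\kappa,\qquad \tfrac{(d-2)^2}4+|x|^2V\ge\delta,\qquad \tfrac{(d-2)^2}4-|x|^2\partial_{|x|}(|x|V)\ge\delta .
\]
Their transference theorem \cite[Theorem 1.2]{WY} preserves the free constant for $p>2$. It has an $\varepsilon$ loss at $p=2$ and does not cover $p<2$. Their estimates for localized data and their endpoint bilinear Christ--Kiselev lemma also have losses.

\subsection{Goal and Scope of the Current Work}
Our aim is a transference theorem with no loss and no restriction on the exponents. As in \cite{WY}, the frequency projections may be applied after the flow (Type 1) or before it (Type 2). When $H_V\ge0$ we may also use its spectral projections $P_N^V$. With suprema over $\|f\|_2,\|g\|_2\le1$, set
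\begin{align*}
\Cout_{p,q}(N,L)&=\sup\norm{P_Ne^{-itH_V}f\;P_Le^{-itH_V}g}_{L^p_tL^q_x},\\
\Cin_{p,q}(N,L)&=\sup\norm{e^{-itH_V}P_Nf\;e^{-itH_V}P_Lg}_{L^p_tL^q_x},\\
\Csp_{p,q}(N,L)&=\sup\norm{e^{-itH_V}P^V_Nf\;e^{-itH_V}P^V_Lg}_{L^p_tL^q_x}.
\end{align*}

We always assume that $V\in L^{d/2,\infty}(\R^d)$ is real. We also assume that $H_V$ is a self-adjoint \emph{realization} of $-\Delta+V$, meaning that $Vg\in L^1_{\mathrm{loc}}$ and $H_Vg=-\Delta g+Vg$ in distributions for all $g\in D(H_V)$. Write $2^*=\frac{2d}{d-2}$ and $2_*=\frac{2d}{d+2}$.

\begin{definition}
The operator $H_V$ is \emph{admissible} if
\begin{equation}\label{eq adm}
\norm{e^{-itH_V}f}_{L^{2^*,\infty}_xL^2_t}\lesssim\|f\|_2\qquad\text{for all }f\in L^2.
\end{equation}
\end{definition}

This condition follows from the weak-type endpoint Strichartz estimate in $L^2_tL^{2^*,\infty}_x$. It holds for all $(\kappa,\delta)$ potentials, for the critical potential $-\frac{(d-2)^2}4|x|^{-2}$, and for all $V\in L^{d/2}$ with $H_V\ge-\delta\Delta$ for some $\delta>0$. See Section~\ref{ssec examples}.

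We work with a pointwise majorant instead of any particular norm. Define
\[
\|u\|_{\M_N}=\inf\Big\{\Big(\sum_{j\ge1}\|f_j\|_2^2\Big)^{1/2}:\ |u(t,x)|^2\le\sum_{j\ge1}|e^{it\Delta}P_Nf_j(x)|^2\ \text{ for a.e. }(t,x)\Big\}.
\]
The majorant is built as follows. For waves moving in a direction $e$, the cutoff $s<t$ in Duhamel's formula can be exchanged for the cutoff $y\cdot e<x\cdot e$, up to a rapidly decaying kernel. The forcing term $Vu$ has exponent $2$ in time but an exponent below $2$ in space. Hence the Christ--Kiselev decomposition, which diverges in $s$, converges in $y\cdot e$.

Both ingredients have a history. Staffilani and Tataru \cite{ST}, Ionescu and Kenig \cite{IK}, and Bejenaru, Ionescu, Kenig, and Tataru \cite{BIKT} decomposed the Duhamel term into spatially truncated free waves, for forcing terms in dual local smoothing spaces. Candy and Herr \cite{CH,Can19,Can20} transferred estimates to $U^2$ by bounding an atom pointwise by a vector-valued free wave. What we add is their combination for forcing terms in $L^r_xL^2_t$, and the consequences below.

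\subsection{Main results}
We begin with the linear statement. The case $\beta=\infty$ says that admissibility is necessary and sufficient for domination by free waves.

\begin{restatable}{theorem}{domination}\label{thm dom}
Let $2\le\beta\le\infty$. The following are equivalent.
\begin{enumerate}[(i)]
\item $\norm{e^{-itH_V}f}_{L^{2^*,\beta}_xL^2_t}\lesssim\|f\|_2$ for all $f\in L^2$.
\item $\big\|\big(\|P_Ne^{-itH_V}f\|_{\M_N}\big)_N\big\|_{\ell^\beta}\lesssim\|f\|_2$ for all $f\in L^2$.
\end{enumerate}
\end{restatable}

\noindent\underline{Type 1: Bilinear frequency-interaction Strichartz estimates}

\smallskip
The following is our main theorem.

\begin{restatable}{theorem}{typeone}\label{thm type1}
Let $H_V$ be admissible and let $0<p,q\le\infty$. There is $c=c(d,p,q,H_V)$ such that, for all dyadic $N$ and $L$,
\[
C_{p,q}(N,L)\le\Cout_{p,q}(N,L)\le c\,C_{p,q}(N,L).
\]
\end{restatable}

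In particular, \eqref{eq Bourgain} and \eqref{eq Candy} hold for every $(\kappa,\delta)$ potential. The proof does not use the value of $C_{p,q}$, so any endpoint estimate for free waves transfers as well.

\medskip
\noindent\underline{Type 2: Bilinear Strichartz estimates with localized data}

\smallskip
An attractive singularity of $V$ can make solutions with localized data unbounded. We measure this by an exponent $0\le\sigma\le\frac{d-2}2$ in the heat kernel bound
\begin{equation}\tag{$\mathrm G_\sigma$}\label{eq G}
H_V\ge0,\qquad |e^{-tH_V}(x,y)|\lesssim t^{-\frac d2}\,\omega\big(\tfrac x{\sqrt t}\big)\,\omega\big(\tfrac y{\sqrt t}\big)\,e^{-c|x-y|^2/t},\qquad \omega(x)=\max(1,|x|^{-\sigma}).
\end{equation}
To compare $P_N$ with $P_N^V$ we use the condition
\begin{equation}\tag{S}\label{eq S}
|V(x)|\lesssim|x|^{-2},\qquad D(H_V^{s/2})=H^s\ \text{ and }\ \|H_V^{s/2}g\|_2\sim\|g\|_{\dot H^s}\ \text{ for }0\le s<1.
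\end{equation}
Every $(\kappa,\delta)$ potential satisfies both, with $\sigma=\max(\frac{d-2}2-\sqrt\delta,0)$. For $L\le N$, put
\[
B_\sigma(N,L)=B_\sigma(L,N)=L^{\frac{d-2}2}\times
\begin{cases}
(L/N)^{1/2}, & \sigma<\frac12,\\
(L/N)^{1/2}\,(1+\log(N/L))^{1/2}, & \sigma=\frac12,\\
(L/N)^{1-\sigma}, & \frac12<\sigma<\frac d4,\\
\infty, & \sigma\ge\frac d4.
\end{cases}
\]

\begin{restatable}{theorem}{typetwo}\label{thm type2}
Let $H_V$ be admissible and satisfy \eqref{eq G}. Then $C_{p,q}\le\Csp_{p,q}\le\Cin_{p,q}$ for all $0<p,q\le\infty$. Moreover, the following hold uniformly in $N$ and $L$.
\begin{enumerate}[(a)]
\item If $\sigma=0$, then $\Csp_{p,q}(N,L)\lesssim C_{p,q}(N,L)$ for all $0<p,q\le\infty$.
\item $\Csp_{2,2}(N,L)\lesssim B_\sigma(N,L)$.
\item If also \eqref{eq S} holds and $|\partial^\alpha V(x)|\lesssim|x|^{-2-|\alpha|}$ for $|\alpha|\le\frac{d-3}2$, then $\Cin_{2,2}(N,L)\lesssim B_\sigma(N,L)$.
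\end{enumerate}
\end{restatable}

For $V=\inner{x}^{-\eta}$ with $\eta\ge2$, part (c) gives the sharp bound \eqref{eq Bourgain} at all frequencies, improving \cite[Theorems 1.4 and 1.5]{WY}. When $d=3$ it does so for every $(\kappa,\delta)$ potential. All four cases in the definition of $B_\sigma$ are sharp.

\begin{restatable}{theorem}{invsq}\label{thm invsq}
Let $H_V$ be the Friedrichs extension of $-\Delta+a|x|^{-2}$, where $a\ge-\frac{(d-2)^2}4$. Put $\nu=\big(\frac{(d-2)^2}4+a\big)^{1/2}$ and $\sigma=\max(\frac{d-2}2-\nu,0)$. Then
\[
\Csp_{2,2}(N,L)\sim\Cin_{2,2}(N,L)\sim B_\sigma(N,L).
\]
In particular, these constants obey \eqref{eq Bourgain} if and only if $a>-\frac{2d-5}4$.
\end{restatable}

The upper bound on $\Csp_{2,2}$ for $d=3$ and $a\ge0$ is \cite[Theorem 1.1]{DSZ}.

\medskip
\noindent\underline{Commutator Type}

\smallskip
With projections on both sides of the flow, a mismatch of frequencies gives a further gain.

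\begin{restatable}{theorem}{commutator}\label{thm comm}
Let $H_V$ be admissible and satisfy \eqref{eq G} and \eqref{eq S}. Let $0\le\gamma<\min(1,\frac{d-2}2-\sigma)$ and $0<p,q\le\infty$. Then
\begin{multline*}
\norm{P_Ne^{-itH_V}P_Mf\;P_Le^{-itH_V}P_Kg}_{L^p_tL^q_x}\\
\lesssim C_{p,q}(N,L)\min\big(\tfrac NM,\tfrac MN\big)^\gamma\min\big(\tfrac LK,\tfrac KL\big)^\gamma\|P_Mf\|_2\|P_Kg\|_2 .
\end{multline*}
\end{restatable}

The corresponding result \cite[Theorem 1.6]{WY} concerns $V=\inner x^{-\eta}$ and $p=q=2$, and has an $\varepsilon$ loss. It also has factors that decay at high frequency, which our scale-invariant bound does not reproduce.

Finally, we remove the loss from the endpoint bilinear Christ--Kiselev lemma \cite[Theorem 1.7]{WY}.

\begin{restatable}{theorem}{endCK}\label{thm CK}
Let $u=e^{it\Delta}u_0-i\int_0^te^{i(t-s)\Delta}F(s)\,ds$ and $v=e^{it\Delta}v_0-i\int_0^te^{i(t-s)\Delta}G(s)\,ds$. For $L\le N$,
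\[
\|P_Nu\,P_Lv\|_{L^2_{t,x}}\lesssim L^{\frac{d-1}2}N^{-\frac12}\big(\|u_0\|_2+\|F\|_{L^2_tL^{2_*,2}_x}\big)\big(\|v_0\|_2+\|G\|_{L^2_tL^{2_*,2}_x}\big).
\]
The same holds with $\int_{-\infty}^t$ in place of $\int_0^t$.
\end{restatable}

Here the time norm is on the outside, and we do not know whether pointwise domination holds for such forcing terms. We use instead the physical-space method of Planchon and Vega \cite{PV} and Tao \cite{Tao10}, which appears with forcing terms in \cite{IT,HTZ}. Our only observation is that the Keel--Tao estimate controls its error terms.

\subsection{Organization of the Rest of This Paper}
Section~\ref{sec prelim} lists the results we quote and the basic properties of $\M_N$. Theorems~\ref{thm dom}, \ref{thm CK}, and \ref{thm type1} are proved in Sections~\ref{sec dom}, \ref{sec CK}, and \ref{sec type1}. Sections~\ref{sec type2} and \ref{sec invsq} treat localized data (Theorems~\ref{thm type2} and \ref{thm invsq}). Section~\ref{sec comm} proves Theorem~\ref{thm comm}.

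\subsection{AI Statement}
This paper was written by Claude, an AI system.

\section{Preliminaries}\label{sec prelim}

\subsection{Notations}
Fix a smooth $\psi\ge0$ supported in $[\frac12,2]$ with $\sum_N\psi(\lambda/N)=1$ for $\lambda>0$. Set
\[
P_N=\psi(\sqrt{-\Delta}/N),\qquad P_N^V=\psi(\sqrt{H_V}/N),\qquad \Pi_N=\one_{[N^2/4,4N^2]}(H_V).
\]
An admissible operator has no eigenvalues, so $\sum_NP_N^V=I$ strongly if also $H_V\ge0$. We write $\tau_yf=f(\cdot-y)$ and $\D F(t)=\int_0^te^{i(t-s)\Delta}F(s)\,ds$.

All our hypotheses are preserved, with the same constants, under $V\mapsto\lambda^2V(\lambda x)$. The map $u\mapsto\lambda^{d/2}u(\lambda^2t,\lambda x)$ carries the $\M_N$ norm to the $\M_{\lambda N}$ norm. We may therefore normalize one frequency to be $1$.

\subsection{A Review of Free Estimates}
For $u=e^{it\Delta}P_Nf$ with $\|f\|_2\le1$, we have
\begin{gather}
\|u\|_{L^r_xL^2_t}\lesssim N^{\frac d2-1-\frac dr},\qquad \tfrac{2(d+1)}{d-1}\le r\le\infty,\label{eq ST}\\
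\|u\|_{L^\infty_{t,x}}\lesssim N^{d/2},\qquad \int_\R\int_{|x|\le\rho}|u|^2\,dx\,dt\lesssim\frac\rho N\quad(\rho>0).\label{eq LS}
\end{gather}
Estimate \eqref{eq ST} follows by writing $\xi$ in polar coordinates and applying Plancherel's theorem in $t$, Minkowski's inequality, and the Stein--Tomas theorem \cite{Tom}. The bounds \eqref{eq LS} are Bernstein's inequality and local smoothing \cite{KPV}. We also use the Lorentz space form of the Keel--Tao estimate \cite[Theorem 10.1]{KT},
\begin{equation}\label{eq KT}
\|e^{it\Delta}f-i\D F\|_{L^\infty_tL^2_x\cap L^2_tL^{2^*,2}_x}\lesssim\|f\|_2+\|F\|_{L^2_tL^{2_*,2}_x},
\end{equation}
and Hardy's inequality together with its dual,
\begin{equation}\label{eq Hardy}
\||x|^{-s}g\|_2\lesssim\|g\|_{\dot H^s},\qquad \|g\|_{\dot H^{-s}}\lesssim\||x|^sg\|_2,\qquad 0\le s<\tfrac d2.
\end{equation}

\subsection{Real Interpolation}
Let $\theta=\frac1{d+1}$ and $\frac1{r_\pm}=\frac1{2_*}\pm\frac\theta d$. Then
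\[
1<r_+<r_-=\tfrac{2(d+1)}{d+3},\qquad \tfrac d{r_\pm}-\tfrac d2-1=\tfrac d2-1-\tfrac d{r'_\pm}=\pm\theta .
\]
The discrete $K$- and $J$-methods with parameter $\frac12$ \cite[Chapter 3 and Theorem 5.2.1]{BL} give
\begin{align}
\Big\|\Big(\inf_{F=F_++F_-}\sum_\pm N^{\pm\theta}\|F_\pm\|_{L^{r_\pm}_xL^2_t}\Big)_N\Big\|_{\ell^\beta}&\lesssim\|F\|_{L^{2_*,\beta}_xL^2_t},\label{eq Kmethod}\\
\Big\|\sum_Nu_N\Big\|_{L^{2^*,\beta}_xL^2_t}&\lesssim\Big\|\Big(\max_\pm N^{\mp\theta}\|u_N\|_{L^{r'_\pm}_xL^2_t}\Big)_N\Big\|_{\ell^\beta}.\label{eq Jmethod}
\end{align}
By the Minkowski and Sobolev inequalities, $L^{r_\pm}_xL^2_t\subset L^2_tL^{r_\pm}_x\subset L^2_tH^{-2}_x$. Hence $L^{2_*,\beta}_xL^2_t\subset L^2_tH^{-2}_x$.

Let $H_V$ be admissible and $u=e^{-itH_V}f$. H\"older's inequality in Lorentz spaces gives
\begin{equation}\label{eq Vu}
\|Vu\|_{L^2_tH^{-2}_x}\lesssim\|Vu\|_{L^{2_*,\beta}_xL^2_t}\lesssim\|V\|_{L^{d/2,\infty}}\|u\|_{L^{2^*,\beta}_xL^2_t},
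\end{equation}
and for $\beta=\infty$ the right side is $O(\|f\|_2)$. The equation $(i\partial_t+\Delta)u=Vu$ holds in distributions when $f\in D(H_V)$. By \eqref{eq Vu} and density, it holds for all $f\in L^2$. Thus
\begin{equation}\label{eq Duhamel}
u=e^{it\Delta}f-i\D(Vu).
\end{equation}

\subsection{Admissible Operators}\label{ssec examples}
For $\beta\ge2$ the space $L^{2^*/2,\beta/2}$ is normable. Minkowski's inequality applied to $\int|u|^2dt$ therefore shows that $L^2_tL^{2^*,\beta}_x\subset L^{2^*,\beta}_xL^2_t$. In the first two examples below, $H_V$ is the Friedrichs extension from $C_c^\infty(\R^d\setminus\{0\})$.

\emph{The $(\kappa,\delta)$ potentials.} These include $\inner x^{-\eta}$ for $\eta\ge2$ and $a|x|^{-2}$ for $a>-\frac{(d-2)^2}4$. By \cite{BPST04}, $\||x|^{-1}e^{-itH_V}f\|_{L^2_{t,x}}\lesssim\|f\|_2$, and with \eqref{eq KT} this bounds the solution in $L^2_tL^{2^*,2}_x$. So Theorem~\ref{thm dom} applies with $\beta=2$. Condition \eqref{eq S} follows from Hardy's inequality and interpolation. For $V=a|x|^{-2}$, including the critical value of $a$, the bound \eqref{eq G} holds with $\sigma$ as in Theorem~\ref{thm invsq} by \cite{LS,MS}; see \cite[Theorem 2.1]{KMVZZ}. By the Trotter product formula, increasing $V$ decreases the heat kernel. This gives \eqref{eq G} for every $(\kappa,\delta)$ potential, as in \cite[Section 3]{WY}.

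\emph{The critical inverse-square potential.} The $L^2_tL^{2^*,\infty}_x$ estimate is \cite[Theorem 2.1]{Miz17}, and \eqref{eq S} is the $L^2$ case of \cite[Theorem 1.2]{KMVZZ}.

In both cases $H_V$ is a realization in our sense. Indeed, $g\in D(H_V)$ lies in $H^{3/4}$, so $|x|^{-2}g\in L^1_{\mathrm{loc}}$ by \eqref{eq Hardy} and Cauchy--Schwarz. The identity $H_Vg=-\Delta g+Vg$ holds away from the origin. Cutting a test function off at $|x|\sim\epsilon$ produces commutator terms of size $O(\int_{|x|\lesssim\epsilon}|x|^{-2}|g|)$, which tend to zero.

\emph{Potentials in $L^{d/2}$.} If the form sum satisfies $H_V\ge-\delta\Delta$ with $\delta>0$, the endpoint Strichartz estimate holds by \cite{Miz20}.

\subsection{The Majorant Norm}
Since $\ell^2$ sums can be taken outside the norms in \eqref{eq ST} and \eqref{eq LS}, these estimates hold for every $u$ with $\|u\|_{\M_N}\le1$. Below, $Q$ runs over the unit lattice cubes in $\R^{1+d}$. We put
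\[
k(x)=\inner x^{-d-1},\qquad \A u=(k*_x|u|^2)^{1/2}.
\]
By Cauchy--Schwarz, $|m(D)u|\lesssim\A u$ for each fixed $m\in C_c^\infty(\R^d)$.

\begin{lemma}\label{lem M}
The following hold.
\begin{enumerate}[(a)]
\item If $|u|\le\sum_n|u_n|$, then $\|u\|_{\M_N}\le\sum_n\|u_n\|_{\M_N}$.
\item $\|u\|_{\M_1}^2\lesssim\sum_Q\sup_Q|u|^2$.
\item $\|\A u\|_{\M_1}\lesssim\|u\|_{\M_1}$.
\item $\|\A u\|_{\M_1}^2\lesssim\|u\|_{L^2_{t,x}}^2+\|u\|_{L^2_{t,x}}\|\partial_tu\|_{L^2_{t,x}}$.
\end{enumerate}
\end{lemma}

\begin{proof}[Proof of Lemma~\ref{lem M}]
(a) Choose $c_n>\|u_n\|_{\M_N}$, use $|u|^2\le(\sum c_n)\sum c_n^{-1}|u_n|^2$, and combine the majorants of the $u_n$.

(b) Fix a wave $e^{it\Delta}P_1g$ that is nonzero at the origin. It is continuous, so finitely many of its spacetime translates give a majorant of $\one_Q$, with a bound independent of $Q$. Now use $|u|^2\le\sum_Q\one_Q\sup_Q|u|^2$.

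(c) Let $(f_j)$ give a majorant of $u$. Let $(h_n)$ be an orthonormal basis of $L^2(k\,dy)$, and put $f_{j,n}=\int\tau_yf_j\,\overline{h_n(y)}\,k(y)\,dy$. Parseval's identity gives
\[
\sum_n|e^{it\Delta}P_1f_{j,n}|^2=k*|e^{it\Delta}P_1f_j|^2,\qquad \sum_n\|f_{j,n}\|_2^2=\|k\|_1\|f_j\|_2^2 .
\]

(d) On a unit interval $J$ we have $\sup_{t\in J}|u(t,y)|^2\le\int_J(|u|^2+2|u||\partial_tu|)\,dt$. Also, the sum over the unit cubes $q\subset\R^d$ of $\sup_{x\in q}k(x-y)$ is bounded in $y$. So the claim follows from (b).
\end{proof}

The next lemma is the classical Marcinkiewicz--Zygmund argument; compare \cite{Can20}.

\begin{lemma}\label{lem transfer}
For $0<p,q\le\infty$, we have $\|uv\|_{L^p_tL^q_x}\lesssim_{p,q}C_{p,q}(N,L)\|u\|_{\M_N}\|v\|_{\M_L}$.
\end{lemma}

\begin{proof}[Proof of Lemma~\ref{lem transfer}]
By monotone convergence, we may assume that $|u|^2=\sum_j|e^{it\Delta}P_Nf_j|^2$ and $|v|^2=\sum_j|e^{it\Delta}P_Lg_j|^2$ are finite sums. Let $f=\sum\epsilon_jf_j$ and $g=\sum\epsilon'_jg_j$ with independent random signs, and let $\rho=\min(p,q,1)$. Khintchine's inequality gives
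\[
|uv|^\rho\lesssim\mathbb E\,|e^{it\Delta}P_Nf\;e^{it\Delta}P_Lg|^\rho
\]
at every point. The triangle inequality in $L^{p/\rho}_tL^{q/\rho}_x$ then yields
\[
\|uv\|_{L^p_tL^q_x}^\rho\lesssim C_{p,q}(N,L)^\rho\;\mathbb E\|f\|_2^\rho\;\mathbb E\|g\|_2^\rho .
\]
Finally, $\mathbb E\|f\|_2^\rho\le(\sum_j\|f_j\|_2^2)^{\rho/2}$, and likewise for $g$.
\end{proof}

\section{Linear Domination Estimates}\label{sec dom}

Theorem~\ref{thm dom} rests on the following bound for the free Duhamel operator.

\begin{proposition}\label{prop side}
Let $1<r\le\frac{2(d+1)}{d+3}$. Then
\[
\|P_N\D F\|_{\M_N}\lesssim N^{\frac dr-\frac d2-1}\|F\|_{L^r_xL^2_t}.
\]
\end{proposition}

\begin{proof}[Proof of Proposition~\ref{prop side}]
We may assume that $N=1$ and $\|F\|_{L^r_xL^2_t}=1$.

\smallskip
\noindent{\bf The decomposition.}
Let $e$ run over $\pm e_1,\dots,\pm e_d$, and let $c_0=1/(4\sqrt d)$. Choose real functions $\chi_e\in C_c^\infty(\R^d)$ with
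\begin{equation}\label{eq chi}
\operatorname{supp}\chi_e\subset\{\xi\cdot e>c_0,\ |\xi|<4\},\qquad \sum_e\chi_e=1\ \text{ on }\{\tfrac12\le|\xi|\le2\}.
\end{equation}
Define
\[
\K_e(t,x)=(2\pi)^{-d}\int e^{i(x\cdot\xi-t|\xi|^2)}\psi(|\xi|)\chi_e(\xi)\,d\xi .
\]
By \eqref{eq ST}, $\K_e\in L^{r'}_xL^2_t$, so the integrals below converge absolutely at every point. The same estimate shows that $g\mapsto e^{it\Delta}\chi_e(D)g$ is bounded from $L^2$ to $L^{r'}_xL^2_t$. Its adjoint $T_e$ satisfies
\begin{equation}\label{eq Te}
\K_e*_{t,x}G=e^{it\Delta}P_1T_eG,\qquad \|T_eG\|_2\lesssim\|G\|_{L^r_xL^2_t}.
\end{equation}
We have
\[
P_1\D F(t,x)=\sum_e\iint(\one_{s<t}-\one_{s<0})\,\K_e(t-s,x-y)F(s,y)\,dy\,ds=\sum_e(I_e+II_e+III_e),
\]
where $I_e$, $II_e$, and $III_e$ are obtained by replacing the cutoff with
\[
-\one_{s<0},\qquad \one_{s<t}-\one_{y\cdot e<x\cdot e},\qquad \one_{y\cdot e<x\cdot e},
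\]
respectively. By \eqref{eq Te}, $I_e$ is a single free wave and $\|I_e\|_{\M_1}\lesssim1$.

\smallskip
\noindent{\bf The term $II_e$.}
This term is the convolution of $F$ with $E=(\one_{t>0}-\one_{x\cdot e>0})\K_e$. Where $E\ne0$, we have $t\,(x\cdot e)\le0$. For such $(t,x)$ and for $\xi\in\operatorname{supp}\chi_e$, the gradient of the phase satisfies
\[
|x-2t\xi|\ge|x\cdot e-2t\,\xi\cdot e|\ge2c_0|t|,\qquad |x-2t\xi|\ge|x|-8|t| .
\]
Hence $|x-2t\xi|\gtrsim|t|+|x|$, and integration by parts gives $|E(t,x)|\lesssim(1+|t|+|x|)^{-d-2}$. Lemma~\ref{lem M}(b) and Young's inequality on $\mathbb Z^{1+d}$ yield
\[
\|II_e\|_{\M_1}^2\lesssim\sum_Q\|F\|_{L^1(Q)}^2\le\sum_Q\|F\|_{L^2_tL^r_x(Q)}^2\le\|F\|_{L^2_tL^r_x}^2\le1 .
\]
The last two inequalities use $r\le2$.

\smallskip
\noindent{\bf The term $III_e$.}
The function
\[
\mu(\alpha)=\int_{y\cdot e<\alpha}\|F(\cdot,y)\|_{L^2_t}^r\,dy
\]
is the continuous distribution function of $y\cdot e$ under the probability measure $\|F(\cdot,y)\|_{L^2_t}^r\,dy$. Therefore $\mu(y\cdot e)$ is uniformly distributed on $[0,1]$. For a half-open dyadic interval $J\subset[0,1)$, put $F_J=F\,\one_{\mu(y\cdot e)\in J}$. Then $\|F_J\|_{L^r_xL^2_t}=|J|^{1/r}$.

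Fix $x$. The binary expansion of $\mu(x\cdot e)$ writes $[0,\mu(x\cdot e))$ as the disjoint union of a family $\mathcal J(x)$ of dyadic intervals, with at most one of each length. Thus
\[
F\,\one_{y\cdot e<x\cdot e}=F\,\one_{\mu(y\cdot e)<\mu(x\cdot e)}=\sum_{J\in\mathcal J(x)}F_J\qquad\text{in }L^r_yL^2_s .
\]
By \eqref{eq Te},
\[
|III_e(t,x)|\le\sum_{J\in\mathcal J(x)}|e^{it\Delta}P_1T_eF_J(x)|\le\sum_{n\ge0}\Big(\sum_{|J|=2^{-n}}|e^{it\Delta}P_1T_eF_J(x)|^2\Big)^{1/2}.
\]
The data $T_eF_J$ in the last expression do not depend on $x$. Since $r<2$, Lemma~\ref{lem M}(a) gives
\[
\|III_e\|_{\M_1}\le\sum_{n\ge0}\Big(\sum_{|J|=2^{-n}}\|T_eF_J\|_2^2\Big)^{1/2}\lesssim\sum_{n\ge0}2^{n(\frac12-\frac1r)}\lesssim1 .\qedhere
\]
\end{proof}

\domination*

\begin{proof}[Proof of Theorem~\ref{thm dom}]
Let $u=e^{-itH_V}f$ and assume (i). Then $H_V$ is admissible, so \eqref{eq Duhamel} holds. The free term satisfies $\|P_Ne^{it\Delta}f\|_{\M_N}\le\|\one_{[N/2,2N]}(|D|)f\|_2$, and this sequence has $\ell^2$ norm $O(\|f\|_2)$. For any splitting $Vu=F_++F_-$, Proposition~\ref{prop side} gives
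\[
\|P_N\D(Vu)\|_{\M_N}\lesssim\sum_\pm N^{\pm\theta}\|F_\pm\|_{L^{r_\pm}_xL^2_t}.
\]
Now (ii) follows from \eqref{eq Kmethod} and \eqref{eq Vu}.

Conversely, \eqref{eq ST} gives $N^{\mp\theta}\|P_Nu\|_{L^{r'_\pm}_xL^2_t}\lesssim\|P_Nu\|_{\M_N}$. Hence (ii) implies (i) by \eqref{eq Jmethod}.
\end{proof}

\section{Endpoint of the Bilinear Christ--Kiselev Lemma}\label{sec CK}

In this section we measure the rate at which the mass of the fast wave overtakes that of the slow wave.

\endCK*

\begin{proof}[Proof of Theorem~\ref{thm CK}]
By the dual of the homogeneous part of \eqref{eq KT}, moving the lower limit to $-\infty$ only changes $u_0$ and $v_0$ by acceptable amounts. We may assume that $L=1$ and that both factors in parentheses equal $1$. If $N\le4/c_0$, it suffices to use $\|P_Nu\|_{L^\infty_tL^2_x}\|P_1v\|_{L^2_tL^\infty_x}\lesssim1$.

Let $N>4/c_0$. By \eqref{eq chi}, it suffices to estimate $wz$, where $w=\chi_e(D/N)P_Nu$ and $z=P_1v$. By symmetry we take $e=e_1$. Write $F_w$ and $F_z$ for the correspondingly projected forcing terms. By \eqref{eq KT} and H\"older's inequality,
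\begin{equation}\label{eq errors}
\|w\|_{L^\infty_tL^2_x}+\|z\|_{L^\infty_tL^2_x}+\|\bar wF_w\|_{L^1_{t,x}}+\|\bar zF_z\|_{L^1_{t,x}}\lesssim1 .
\end{equation}
Both $w$ and $z$ are locally absolutely continuous in $t$ with values in every $H^m$, which justifies the computations below.

Write $x=(x_1,x')$, and put $\rho_w=\int|w|^2dx'$ and $j_w=2\im\int\bar w\,\partial_1w\,dx'$. Then
\[
\partial_t\rho_w+\partial_1j_w=2\im\int\bar wF_w\,dx',
\]
and likewise for $z$. By \eqref{eq errors}, the quantity $m(t)=\iint_{x_1>y_1}\rho_w(t,x_1)\rho_z(t,y_1)\,dx_1dy_1$ is $O(1)$, and
\[
m'(t)=\int(j_w\rho_z-\rho_wj_z)\,dx_1+\mathcal E(t),\qquad \|\mathcal E\|_{L^1(\R)}\lesssim1 .
\]

For fixed $t,x',y'$, the function $h(x_1)=w(t,x_1,x')\overline{z(t,x_1,y')}$ has Fourier support in $[c_0N-2,\infty)\subset[c_0N/2,\infty)$. Plancherel's theorem gives $2\im\int\bar h\,h'\,dx_1\ge c_0N\int|h|^2dx_1$. Integrating in $x'$ and $y'$, we obtain
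\[
\int(j_w\rho_z-\rho_wj_z)\,dx_1\ge c_0N\int\rho_w\rho_z\,dx_1 .
\]
Hence $\iint\rho_w\rho_z\,dx_1dt\lesssim N^{-1}$. Bernstein's inequality in $x'$ gives $|z(t,x_1,x')|^2\lesssim\rho_z(t,x_1)$, and so $\|wz\|_{L^2_{t,x}}^2\lesssim N^{-1}$.
\end{proof}

\section{Bilinear Frequency-Interaction Strichartz Estimates}\label{sec type1}

The lower bound in Theorem~\ref{thm type1} comes from moving the data away from the potential.

\begin{lemma}\label{lem translate}
Let $H_V$ be admissible, $t\in\R$, and $\varphi\in C_c^\infty(\R)$. As $|y|\to\infty$, we have $\tau_{-y}e^{-itH_V}\tau_y\to e^{it\Delta}$ and $\tau_{-y}\varphi(H_V)\tau_y\to\varphi(-\Delta)$ strongly on $L^2$.
\end{lemma}

\begin{proof}[Proof of Lemma~\ref{lem translate}]
Fix $2_*<m<d/2$, and let $q$ run over the unit lattice cubes in $\R^d$. For every $\epsilon>0$, the function $|V|^m\one_{|V|>\epsilon}$ is integrable. So $\|V\|_{L^m(q+y)}$ is uniformly bounded, and for each $q$ it tends to zero as $|y|\to\infty$.

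Let $u_y=\tau_{-y}e^{-itH_V}\tau_yf$ and let $g$ be a Schwartz function. Since $m'<2^*$, \eqref{eq adm} gives $\|u_y\|_{L^{m'}_x(q)L^2_t}\lesssim\|f\|_2$. By \eqref{eq Duhamel} and H\"older's inequality,
\[
|\inner{u_y(t)-e^{it\Delta}f,g}|\lesssim_{t,g}\|f\|_2\sum_q\Big(\sup_qk\Big)\|V\|_{L^m(q+y)}\longrightarrow0 .
\]
Thus $u_y(t)\to e^{it\Delta}f$ weakly. The norms agree, so the convergence is strong. The second claim follows from the first by Fourier inversion of $\varphi$ and dominated convergence.
\end{proof}

We will use Fatou's lemma in the following form. If $u_n(t)\to u(t)$ and $v_n(t)\to v(t)$ in $L^2$ for every $t$, then
\begin{equation}\label{eq Fatou}
\|uv\|_{L^p_tL^q_x}\le\liminf_n\|u_nv_n\|_{L^p_tL^q_x}.
\end{equation}

\typeone*

\begin{proof}[Proof of Theorem~\ref{thm type1}]
The upper bound follows from Theorem~\ref{thm dom} with $\beta=\infty$ and Lemma~\ref{lem transfer}. For the lower bound, apply the definition of $\Cout_{p,q}$ to $\tau_yf$ and $\tau_yg$. Translations commute with $P_N$ and $P_L$ and preserve the mixed norm. Letting $|y|\to\infty$ and using Lemma~\ref{lem translate} and \eqref{eq Fatou}, we obtain $C_{p,q}\le\Cout_{p,q}$.
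\end{proof}

\section{Bilinear Strichartz with Localized Initial Data (General Potentials)}\label{sec type2}

We first compare the functional calculi of $H_V$ and $-\Delta$ along a solution.

\begin{lemma}\label{lem compare}
Let $H_V$ be admissible, $\varphi\in C_c^\infty(\R)$, and $f=\one_{[-\Lambda,\Lambda]}(H_V)f$. Then $R=(\varphi(H_V)-\varphi(-\Delta))e^{-itH_V}f$ satisfies
\[
\|R\|_{L^2_{t,x}}+\|\partial_tR\|_{L^2_{t,x}}\lesssim_{\varphi,\Lambda}\|f\|_2 .
\]
In particular, $\|R(t)\|_2\to0$ as $|t|\to\infty$.
\end{lemma}

\begin{proof}[Proof of Lemma~\ref{lem compare}]
Let $u=e^{-itH_V}f$. Take the spacetime Fourier transform, with $i\partial_t$ corresponding to $\lambda$. Then $\widehat u$ is supported in $|\lambda|\le\Lambda$, and $(\lambda-|\xi|^2)\widehat u=\widehat{Vu}$. Since $\varphi(H_V)u=\varphi(i\partial_t)u$,
\[
\widehat R=\frac{\varphi(\lambda)-\varphi(|\xi|^2)}{\lambda-|\xi|^2}\,\widehat{Vu}.
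\]
The quotient is smooth, and it is $O(\inner\xi^{-2})$ for $|\lambda|\le\Lambda$. The claim follows from \eqref{eq Vu}.
\end{proof}

This gives domination for spectral projections, up to the weight in the heat kernel.

\begin{proposition}\label{prop spectral}
If $H_V$ is admissible and satisfies \eqref{eq G}, then
\[
\norm{\omega(Nx)^{-1}e^{-itH_V}P_N^Vf}_{\M_N}\lesssim\|\Pi_Nf\|_2 .
\]
\end{proposition}

\begin{proof}[Proof of Proposition~\ref{prop spectral}]
We may assume that $N=1$ and $f=\Pi_1f$. Let $u=e^{-itH_V}f$ and $\varphi(\lambda)=e^\lambda\psi(\sqrt\lambda)\one_{\lambda>0}$, so that $P_1^Vu=e^{-H_V}\varphi(H_V)u$. Since $2\sigma<d$, the integral $\int\omega(y)^2e^{-c|x-y|^2}dy$ is bounded in $x$. By \eqref{eq G} and Cauchy--Schwarz,
\[
\omega^{-1}|P_1^Vu|\lesssim\A(\varphi(H_V)u)\le\A(\varphi(-\Delta)u)+\A R,
\]
with $R$ as in Lemma~\ref{lem compare}. That lemma and Lemma~\ref{lem M}(d) give $\|\A R\|_{\M_1}\lesssim\|f\|_2$.

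For the other term, $\varphi(-\Delta)=m(D)P_1$ with $m\in C_c^\infty$, so $|\varphi(-\Delta)u|\lesssim\A P_1u$. Two applications of Lemma~\ref{lem M}(c), followed by Theorem~\ref{thm dom}, finish the proof.
\end{proof}

To pass from $P_N^V$ to $P_N$ we need almost orthogonality with an exponent above $\frac{d-1}2$.

\begin{lemma}\label{lem orth}
Let $s_0=\frac{2d-1}4$. Under the hypotheses of Theorem~\ref{thm type2}(c),
\[
\|\Pi_MP_Nf\|_2\lesssim\min\big((M/N)^{3/4},(N/M)^{s_0}\big)\|P_Nf\|_2 .
\]
\end{lemma}

\begin{proof}[Proof of Lemma~\ref{lem orth}]
It suffices to prove, for $s=-\frac34$ and $s=s_0$, that
\begin{equation}\label{eq Sob}
\|H_V^{s/2}g\|_2\lesssim\|g\|_{\dot H^s},\qquad g\in L^2\cap\dot H^s .
\end{equation}
For $|s|<1$ this follows from \eqref{eq S} and duality. Since $s_0$ is not an integer, it remains to deduce \eqref{eq Sob} for $1<s\le s_0$ from the same bound for $s-2$.

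As $s<d/2$, by density we may take $g\in C_c^\infty(\R^d\setminus\{0\})\subset D(H_V)$. Let $n=\lceil s-2\rceil$, so that $0\le n\le\frac{d-3}2$ and $0\le n+2-s<1$. By \eqref{eq Hardy} and the Leibniz rule,
\[
\|Vg\|_{\dot H^{s-2}}\lesssim\big\||x|^{n+2-s}\nabla^n(Vg)\big\|_2\lesssim\sum_{j=0}^n\big\||x|^{j-s}\nabla^jg\big\|_2\lesssim\|g\|_{\dot H^s}.
\]
Hence $\|H_V^{s/2}g\|_2\lesssim\|H_Vg\|_{\dot H^{s-2}}\lesssim\|g\|_{\dot H^s}$.
\end{proof}

\typetwo*

\begin{proof}[Proof of Theorem~\ref{thm type2}]
{\bf The lower bounds.} Lemma~\ref{lem translate} and \eqref{eq Fatou} give $C_{p,q}\le\Csp_{p,q}$, as in the proof of Theorem~\ref{thm type1}. Next, in the definition of $\Csp_{p,q}$ we may assume that $f=\Pi_Nf$ and $g=\Pi_Lg$. By Lemma~\ref{lem compare},
\[
e^{-i(t+T)H_V}P_Ne^{iTH_V}f\longrightarrow e^{-itH_V}P_N^Vf\qquad\text{in }L^2\text{ as }T\to\infty,
\]
and likewise for $g$. The mixed norm is invariant under time translation, so \eqref{eq Fatou} gives $\Csp_{p,q}\le\Cin_{p,q}$.

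\smallskip
\noindent{\bf Part (a).} Here $\omega=1$, so the claim follows from Proposition~\ref{prop spectral} and Lemma~\ref{lem transfer}.

\smallskip
\noindent{\bf Part (b).} We may assume that $\sigma<d/4$, $L=1\le N$, and $\|f\|_2=\|g\|_2=1$. By Proposition~\ref{prop spectral}, we must bound
\[
\iint\omega(Nx)^2\omega(x)^2|u|^2|v|^2\,dx\,dt,\qquad\text{where }\|u\|_{\M_N}+\|v\|_{\M_1}\lesssim1 .
\]
On $|x|\ge1$ the weights equal $1$, and Lemma~\ref{lem transfer} and \eqref{eq Bourgain} give the bound $N^{-1}$. By \eqref{eq LS}, the region $N^{-1}\le|x|\le1$ contributes at most a constant times
\[
N^{-1}\sum_{\substack{\rho\ \mathrm{dyadic}\\ N^{-1}\le\rho\le1}}\rho^{1-2\sigma}\sim B_\sigma(N,1)^2 .
\]
On $|x|\le N^{-1}$ we use $|v|\lesssim1$ and \eqref{eq ST} with $r=\infty$. This gives the bound
\[
N^{d-2}N^{-2\sigma}\int_{|x|\le1/N}|x|^{-4\sigma}dx\sim N^{2\sigma-2}\lesssim B_\sigma(N,1)^2 .
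\]

\smallskip
\noindent{\bf Part (c).} Again assume that $\sigma<d/4$. The logarithmic partial derivatives of $B_\sigma$ on $(0,\infty)^2$ lie in $[-\frac12,\frac{d-1}2]$. Hence
\[
B_\sigma(M,K)\le m(M/N)\,m(K/L)\,B_\sigma(N,L),\qquad m(\lambda)=\max\big(\lambda^{-\frac12},\lambda^{\frac{d-1}2}\big).
\]
Decomposing both data spectrally and using (b) and \eqref{eq Fatou}, we get
\[
\norm{e^{-itH_V}P_Nf\;e^{-itH_V}P_Lg}_{L^2_{t,x}}\lesssim\sum_{M,K}B_\sigma(M,K)\|\Pi_MP_Nf\|_2\|\Pi_KP_Lg\|_2 .
\]
Lemma~\ref{lem orth} completes the proof, since $m(\lambda)\min(\lambda^{3/4},\lambda^{-s_0})=\min(\lambda,\lambda^{-1})^{1/4}$ is summable over dyadic $\lambda$.
\end{proof}

\section{Bilinear Strichartz with Localized Initial Data (Inverse-Square Potentials)}\label{sec invsq}

The lower bounds come from a fast radial wave that focuses on the singularity of a slow one.

\invsq*

\begin{proof}[Proof of Theorem~\ref{thm invsq}]
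By Section~\ref{ssec examples} and Theorem~\ref{thm type2}, we have $\Csp_{2,2}\le\Cin_{2,2}\lesssim B_\sigma$. By scaling, it remains to show that $\Csp_{2,2}(N,1)\gtrsim B_\sigma(N,1)$ for $N\ge1$.

On radial functions, $H_V$ is diagonalized by the Hankel transform of order $\nu$; see \cite{BPST03}, and \cite{Miz17} for $\nu=0$. Therefore
\[
U(t,x)=|x|^{-\frac{d-2}2}\int_0^\infty e^{-it\lambda}J_\nu(\sqrt\lambda\,|x|)\,\psi(\sqrt\lambda)\,d\lambda
\]
has the form $e^{-itH_V}P_1^Vg$ with $g\in L^2$. The rescaled solution $U_N(t,x)=N^{d/2}U(N^2t,Nx)$ has the form $e^{-itH_V}P_N^Vf$ with $\|f\|_2=\|g\|_2$.

Put $\sigma_a=\frac{d-2}2-\nu$. Since $J_\nu(z)\sim z^\nu$ for small $z>0$, there is $0<c<1$ such that
\begin{equation}\label{eq near}
|U(t,x)|\gtrsim|x|^{-\sigma_a}\qquad\text{for }|t|\le c,\ 0<|x|\le c .
\end{equation}
For large $z$ we have $J_\nu(z)=\sqrt{2/(\pi z)}\cos(z-\frac{\pi\nu}2-\frac\pi4)+O(z^{-3/2})$ and $J_\nu'(z)=O(z^{-1/2})$. Plancherel's theorem in $t$ then gives, for $|x|\ge R_0$ with $R_0$ large,
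\[
\int_\R|U|^2dt\sim|x|^{1-d},\qquad \int_\R t^2|U|^2dt\lesssim|x|^{3-d}.
\]
By Chebyshev's inequality, $\int_{|t|\le A|x|}|U|^2dt\gtrsim|x|^{1-d}$ for a large constant $A$. After rescaling,
\[
\int_{|t|\le A|x|/N}|U_N|^2dt\gtrsim N^{-1}|x|^{1-d}\qquad\text{for }|x|\ge R_0/N .
\]
If $N\ge\max(A,2R_0/c)$, we combine this with \eqref{eq near} and obtain
\[
\|U_NU\|_{L^2_{t,x}}^2\gtrsim N^{-1}\int_{R_0/N}^c\rho^{-2\sigma_a}\,d\rho .
\]
When $\sigma<d/4$, the right side is comparable to $B_\sigma(N,1)^2$.

For every $N\ge1$, applying \eqref{eq near} to both factors gives
\[
\|U_NU\|_{L^2_{t,x}}^2\gtrsim_N\int_{|x|\le c/N}|x|^{-4\sigma_a}dx .
\]
This is positive, which covers the finitely many remaining $N$. It is infinite when $\sigma\ge d/4$. Finally, $\sigma<\frac12$ is equivalent to $\nu>\frac{d-3}2$, that is, to $a>-\frac{2d-5}4$.
\end{proof}

\section{Commutator Estimates}\label{sec comm}

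When the energy and the spatial frequency of a solution do not match, the equation is elliptic. This is the source of the additional gain.

\commutator*

\begin{proof}[Proof of Theorem~\ref{thm comm}]
By Lemma~\ref{lem transfer} and scaling, it suffices to prove that
\begin{equation}\label{eq commgoal}
\|P_1e^{-itH_V}P_Mf\|_{\M_1}\lesssim\min(M,M^{-1})^\gamma\|P_Mf\|_2 .
\end{equation}
Fix $\gamma<s<\min(1,\frac{d-2}2-\sigma)$. For dyadic $K$ and $h\in L^2$, let $u_K=e^{-itH_V}P_K^Vh$. We claim that
\begin{equation}\label{eq commK}
\|P_1u_K\|_{\M_1}\lesssim\min(K,K^{-1})^s\|\Pi_Kh\|_2 .
\end{equation}

For $\frac18<K<8$, this follows from Theorem~\ref{thm dom}. Otherwise, put $\bar K=\max(1,K)$. On the spacetime Fourier support of $P_1u_K$ we have $|\lambda-|\xi|^2|\sim\bar K^2$, $|\lambda|\lesssim\bar K^2$, and $|\xi|\le2$. In particular $|P_1u_K|\lesssim\A P_1u_K$. Lemma~\ref{lem M}(d) and the equation give
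\[
\|P_1u_K\|_{\M_1}\lesssim\bar K\|P_1u_K\|_{L^2_{t,x}}\lesssim\bar K^{-1}\|P_1(Vu_K)\|_{L^2_{t,x}} .
\]
For $K\ge8$, the claim now follows from \eqref{eq Vu}. For $K\le\frac18$, we use \eqref{eq Hardy} to get
\[
\|P_1(Vu_K)\|_{L^2_{t,x}}\lesssim\big\||x|^{1-s}Vu_K\big\|_{L^2_{t,x}}\lesssim\big\||x|^{-1-s}u_K\big\|_{L^2_{t,x}}\lesssim K^s\|\Pi_Kh\|_2 .
\]
The last inequality is a frequency-localized Morawetz estimate; compare \cite[Theorem 1.1]{WY}. To prove it, rescale to $K=1$ and apply Proposition~\ref{prop spectral}. On $|x|\le1$, use \eqref{eq ST} with $r=\infty$ and the fact that $2+2s+2\sigma<d$. On $|x|\ge1$, sum \eqref{eq LS} over dyadic annuli. This proves \eqref{eq commK}.

Now take $h=P_Mf$. By \eqref{eq S} and duality, $\|\Pi_Kh\|_2\lesssim\min(K/M,M/K)^s\|h\|_2$. Since $s>\gamma$, summing \eqref{eq commK} over $K$ with Lemma~\ref{lem M}(a) gives \eqref{eq commgoal}.
\end{proof}

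\begin{thebibliography}{99}

\bibitem{BIKT} I.~Bejenaru, A.~D. Ionescu, C.~E. Kenig, and D.~Tataru. Global Schr\"odinger maps in dimensions $d\ge2$: small data in the critical Sobolev spaces. {\em Ann. of Math.}, 173, 2011.

\bibitem{BL} J.~Bergh and J.~L\"ofstr\"om. {\em Interpolation Spaces}. Springer, 1976.

\bibitem{Bou} J.~Bourgain. Refinements of Strichartz' inequality and applications to 2D-NLS with critical nonlinearity. {\em Internat. Math. Res. Notices}, (5), 1998.

\bibitem{BPST03} N.~Burq, F.~Planchon, J.~G. Stalker, and A.~S. Tahvildar-Zadeh. Strichartz estimates for the wave and Schr\"odinger equations with the inverse-square potential. {\em J. Funct. Anal.}, 203, 2003.

\bibitem{BPST04} N.~Burq, F.~Planchon, J.~G. Stalker, and A.~S. Tahvildar-Zadeh. Strichartz estimates for the wave and Schr\"odinger equations with potentials of critical decay. {\em Indiana Univ. Math. J.}, 53, 2004.

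\bibitem{Cam} N.~Camps. Asymptotic stability of small ground states for NLS under random perturbations. {\em Ann. Inst. H. Poincar\'e C Anal. Non Lin\'eaire}, 39, 2022.

\bibitem{Can19} T.~Candy. Multi-scale bilinear restriction estimates for general phases. {\em Math. Ann.}, 375, 2019. arXiv:1707.08944.

\bibitem{Can20} T.~Candy. A note on bilinear wave-Schr\"odinger interactions. arXiv:2005.10944.

\bibitem{CH} T.~Candy and S.~Herr. Transference of bilinear restriction estimates to quadratic variation norms and the Dirac--Klein--Gordon system. {\em Anal. PDE}, 11, 2018.

\bibitem{CK} M.~Christ and A.~Kiselev. Maximal functions associated to filtrations. {\em J. Funct. Anal.}, 179, 2001.

\bibitem{DSZ} M.~Deng, Y.~Song, and R.~Zhang. Bilinear estimates for Schr\"odinger equation with repulsive inverse-square potential and its application. arXiv:2609.15183.

\bibitem{HTZ} X.~Hu, L.~Tu, and Y.~Zhou. Physical space proof of bilinear estimates and applications to nonlinear dispersive equations (II). arXiv:2507.01317.

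\bibitem{IT} M.~Ifrim and D.~Tataru. Global solutions for cubic quasilinear Schr\"odinger flows in two and higher dimensions. arXiv preprint, 2024.

\bibitem{IK} A.~D. Ionescu and C.~E. Kenig. Well-posedness and local smoothing of solutions of Schr\"odinger equations. {\em Math. Res. Lett.}, 12, 2005.

\bibitem{KT} M.~Keel and T.~Tao. Endpoint Strichartz estimates. {\em Amer. J. Math.}, 120, 1998.

\bibitem{KPV} C.~E. Kenig, G.~Ponce, and L.~Vega. Oscillatory integrals and regularity of dispersive equations. {\em Indiana Univ. Math. J.}, 40, 1991.

\bibitem{KMVZZ} R.~Killip, C.~Miao, M.~Visan, J.~Zhang, and J.~Zheng. Sobolev spaces adapted to the Schr\"odinger operator with inverse-square potential. {\em Math. Z.}, 288, 2018.

\bibitem{LS} V.~Liskevich and Z.~Sobol. Estimates of integral kernels for semigroups associated with second-order elliptic operators with singular coefficients. {\em Potential Anal.}, 18, 2003.

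\bibitem{MS} P.~D. Milman and Y.~A. Semenov. Global heat kernel bounds via desingularizing weights. {\em J. Funct. Anal.}, 212, 2004.

\bibitem{Miz17} H.~Mizutani. Remarks on endpoint Strichartz estimates for Schr\"odinger equations with the critical inverse-square potential. {\em J. Differential Equations}, 263, 2017. arXiv:1607.02848.

\bibitem{Miz20} H.~Mizutani. Uniform Sobolev estimates for Schr\"odinger operators with scaling-critical potentials and applications. {\em Anal. PDE}, 13, 2020. arXiv:1609.03253.

\bibitem{PV} F.~Planchon and L.~Vega. Bilinear virial identities and applications. {\em Ann. Sci. \'Ec. Norm. Sup\'er.}, 42, 2009.

\bibitem{RS} I.~Rodnianski and W.~Schlag. Time decay for solutions of Schr\"odinger equations with rough and time-dependent potentials. {\em Invent. Math.}, 155, 2004.

\bibitem{ST} G.~Staffilani and D.~Tataru. Strichartz estimates for a Schr\"odinger operator with nonsmooth coefficients. {\em Comm. Partial Differential Equations}, 27, 2002.

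\bibitem{Tao03} T.~Tao. A sharp bilinear restriction estimate for paraboloids. {\em Geom. Funct. Anal.}, 13, 2003.

\bibitem{Tao10} T.~Tao. A physical space proof of the bilinear Strichartz and local smoothing estimates for the Schr\"odinger equation. Online note, 2010.

\bibitem{Tom} P.~A. Tomas. A restriction theorem for the Fourier transform. {\em Bull. Amer. Math. Soc.}, 81, 1975.

\bibitem{WY} B.~Wilson and X.~Yu. Bilinear Strichartz estimates and linear Morawetz estimates for Schr\"odinger operators with potentials. arXiv:2611.00454.

\end{thebibliography}
\end{document}
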